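\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Affc}{\overline{\mathbb{A}}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\EP}{\mathsf{E}}
\newcommand{\ERV}{\mathrm{ERV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wc}{\Rightarrow}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\Kp}{\textup{(K$^\circ$)}}

\title{Markov Kernels and Conditional Extremes under Arbitrary Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose the law of $X$ given $Y=t$ converges after scaling by $\alpha(t)$ and centering by $\beta(t)$, as in the model of Heffernan and Tawn. Resnick and Zeber showed that a conditional extreme value model holds with this same normalization exactly when $(\alpha,\beta)$ is extended regularly varying. We determine when such a model holds with any normalization. For monotone $\alpha$ and $\beta$ there are exactly two cases, and joint convergence already follows from convergence in type of the law of $X$ given $Y>t$. Monotonicity can be relaxed to a one-sided Tauberian condition, which is also necessary for the dichotomy. For unrestricted $\alpha$ and $\beta$ we give an exact criterion involving the limit of the kernel, and show that no criterion in terms of $\alpha$ and $\beta$ alone exists. The kernel is only required to converge in probability, so no version of it need be chosen, and the classification extends to vector $X$.
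\end{abstract}

\maketitle

\section{Overview}

There are two common ways to describe a variable $X$ when a second variable $Y$ is extreme. Heffernan and Tawn \cite{HT} assume that the law of $X$ given $Y=t$ converges to a non-degenerate limit $G$ after scaling by $\alpha(t)$ and centering by $\beta(t)$. The \emph{conditional extreme value model} (CEVM), introduced by Heffernan and Resnick \cite{HR} and studied further in \cite{DR,DJ}, asks instead for vague convergence of the normalized joint distribution. The two were connected by Resnick and Zeber \cite[Sections 4.1 and 5.2]{RZ}. With $Y$ on the Pareto scale, they showed that under kernel convergence a CEVM holds with normalization $(\alpha,\beta)$ if and only if this pair is extended regularly varying (ERV).

Their theorem concerns only the normalization supplied by the kernel, and does not decide whether $(X,Y)$ follows a CEVM at all. For instance, if $X=Y+\xi$ with $\xi$ independent of $Y$, the kernel calls for the pair $(1,t)$, which is not ERV. Yet a CEVM holds with the pair $(t,t)$.

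Our main result, Theorem \ref{thm:main}, leaves the normalization free. In the case of monotone $\alpha$ and $\beta$, it says that the following three statements are equivalent: the law of $X$ given $Y>t$ has a non-degenerate limit under some affine normalization; $(X,Y)$ follows a CEVM under some normalization; and either
\begin{itemize}
\item[(I)] $(\alpha,\beta)$ is ERV, or
\item[(II)] there is a function $A$ with $\alpha=o(A)$ such that $(A,\beta)$ is ERV and $(\beta(tu)-\beta(t))/A(t)$ has a limit that is not identically zero.
\end{itemize}
In case (I) the limit measure is that of \cite{RZ}. In case (II) it lies on a curve and does not involve $G$. The theorem is proved under a Tauberian condition that is weaker than monotonicity and is implied by each of (I) and (II). If that condition is dropped, the equivalences fail. An exact criterion remains (Proposition \ref{prop:general}), and its dependence on $G$ cannot be removed (Example \ref{ex:noG}).

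The first of the three statements involves a single threshold, and is a priori much weaker than the CEVM. The two are described as equivalent in \cite[Section 1]{HR}. Proposition \ref{prop:whichH} identifies the limit laws for which this is so. Similarly, Papastathopoulos \cite[Section 1]{Pap} states that ERV is necessary for a single-threshold limit and a randomly normed limit to hold with the same normalization. He refers to \cite{RZ}, where the proof of necessity uses joint convergence. Theorem \ref{thm:same} supplies a proof.

The method is to pass to limits along sequences of thresholds and to differentiate the resulting equation. This places certain affine images of $G$ in a fixed three-dimensional space. An argument with the Stieltjes transform shows that only countably many images fit in such a space, and the Tauberian condition prevents the model from moving back and forth among them.

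Section \ref{sec:back} collects definitions. Section \ref{sec:std} treats standard $Y$ with one normalization for $X$ throughout, and Section \ref{sec:genX} lets the normalizations differ. Section \ref{sec:genY} passes to general $Y$ and vector $X$.

Weak convergence is written $\wc$, and $\dbl$ is the bounded Lipschitz metric. We use the same symbol for a law and its distribution function. The point mass at $c$ is $\epsilon_c$, and $\nu_1(du)=u^{-2}du$ on $(0,\infty)$. Throughout, $\xi\sim G$ and $V\sim\mathrm{Exp}(1)$ are independent. All normalizing functions are Borel measurable.

\section{Background}\label{sec:back}

\subsection{Extended Regular Variation}

For functions $\alpha>0$ and $\beta$, write $(\alpha,\beta)\in\ERV_{\rho,k}$ if, for all $u>0$, as $t\to\infty$,
\begin{equation}\label{eq:erv}
\frac{\alpha(tu)}{\alpha(t)}\to u^\rho,\qquad
\frac{\beta(tu)-\beta(t)}{\alpha(t)}\to\psi(u):=k\,\frac{u^\rho-1}{\rho}.
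\end{equation}
Here $\psi(u)=k\log u$ if $\rho=0$, and $k=0$ is allowed. If both ratios have finite limits, the first one positive, then the limits have this form and the convergence is locally uniform \cite[Chapters 1 and 3]{BGT}, \cite[Appendix B]{dHF}.

Let $\Aff$ be the group of maps $x\mapsto px+q$ with $p>0$. We identify it with $(0,\infty)\times\R$, and let $\Affc=[0,\infty)\times\R$. The image of a measure $Q$ under $\theta\in\Affc$ is $\theta Q$. Normalizations $(\alpha,\beta)$ and $(A,B)$ are encoded as paths in $\Aff$:
\[
g(s)x=\alpha(e^s)x+\beta(e^s),\qquad h(s)x=A(e^s)x+B(e^s).
\]
Then \eqref{eq:erv} says that $g(s)^{-1}g(s+v)\to m_{\rho,k}(v)$ as $s\to\infty$, where
\[
m_{\rho,k}(v)x=e^{\rho v}x+\psi(e^v)
\]
is a one-parameter subgroup of $\Aff$.

We use two standard results \cite{Bil,dHF}. The first is \emph{convergence of types}: if $g_n^{-1}Q_n\wc Q$ and $h_n^{-1}Q_n\wc Q'$ with $g_n,h_n\in\Aff$ and both limits non-degenerate, then $g_n^{-1}h_n\to\theta\in\Aff$ with $\theta Q'=Q$, and $\theta=\id$ if $Q=Q'$. The second is the \emph{continuous mapping theorem}: if $\zeta_n\wc\zeta$, and $\Psi_n(x_n)\to\Psi(x)$ whenever $x_n\to x$ and $x$ lies in a set of full measure for $\zeta$, then $\Psi_n(\zeta_n)\wc\Psi(\zeta)$.

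\subsection{Domains of Attraction}

We write $F_Y\in D(G_\gamma)$ if there are functions $a>0$ and $b$ with
\begin{equation}\label{eq:doa}
t\P[Y>a(t)y+b(t)]\to(1+\gamma y)^{-1/\gamma},\qquad y\in\mathbb E_\gamma:=\{y:1+\gamma y>0\}.
\end{equation}
Call $Y$ \emph{standard} if $t\P[Y>t]\to1$. In that case put $T=\log(Y\vee1)$ and $\P_s=\P[\,\cdot\mid T>s]$. Under $\P_s$ we have $T-s\wc V$ as $s\to\infty$.

\subsection{The Conditional Extreme Value Model}

Under \eqref{eq:doa}, the pair $(X,Y)$ follows a CEVM with normalization $(\alpha,\beta)$ if
\begin{equation}\label{eq:cevm}
t\P\bigg[\bigg(\frac{X-\beta(t)}{\alpha(t)},\frac{Y-b(t)}{a(t)}\bigg)\in\cdot\,\bigg]\stackrel{v}{\to}\mu
\end{equation}
vaguely on $[-\infty,\infty]\times\overline{\mathbb E}_\gamma$, and each $\mu(\cdot\times(y,\infty])$, $y\in\mathbb E_\gamma$, is non-degenerate and carried by $\R$. Here $\overline{\mathbb E}_\gamma$ includes the right endpoint. For standard $Y$, the second coordinate is taken to be $Y/t\in(0,\infty]$.

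We follow Drees and Jan{\ss}en \cite{DJ} in excluding mass at $-\infty$, which \cite{RZ} permits. Some such exclusion is needed if ERV is to be necessary: when $X$ equals $0$ or $-Y$ according to an independent fair coin, \eqref{eq:cevm} holds for standard $Y$ with $\alpha(t)=2+\sin t$ and $\beta=0$.

Now let $Y$ be standard, and let $K(y,\cdot)$ be a version of $\P[X\in\cdot\mid Y=y]$. Put
\[
G_t(x)=K\big(t,(-\infty,\alpha(t)x+\beta(t)]\big),\qquad Z=\frac{X-\beta(Y)}{\alpha(Y)}.
\]
We consider the following conditions as $t\to\infty$, where $G$ and $H$ are laws on $\R$.
\begin{itemize}
\item[(K)] \emph{Kernel convergence}: $G_t\wc G$.
\item[\Kp] \emph{Kernel convergence in probability}: $\P[\dbl(G_Y,G)>\eta\mid Y>t]\to0$ for all $\eta>0$.
\item[(R)] \emph{Random norming}: $\P[Z\in\cdot\mid Y>t]\wc G$.
\item[(D)] \emph{Deterministic norming}: $\P[(X-\beta(t))/\alpha(t)\in\cdot\mid Y>t]\wc H$, with $H$ non-degenerate.
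\end{itemize}
Condition (K) is the hypothesis of \cite{RZ}. It implies \Kp, which implies (R), and these last two do not depend on the version $K$. Under (R) we have $t\P[Z\in\cdot\,,Y>ty]\wc y^{-1}G$ for every $y>0$. Hence
\begin{equation}\label{eq:joint}
t\P[(Z,Y/t)\in\cdot\,]\wc G\times\nu_1\quad\text{on }\R\times(y,\infty),\ y>0.
\end{equation}
In particular $(Z,T-s)\wc(\xi,V)$ under $\P_s$.

\section{Standard Case}\label{sec:std}

In this section and the next, $Y$ is standard.

\subsection{Exceedance Asymptotics}

We first extract what can be said from (D) alone.

\begin{lem}\label{lem:compact}
Suppose \textup{(D)} holds with normalization $h$ and limit $H$.
\begin{enumerate}
\item[(i)] If $s_n\to\infty$ and $\delta_n\to0$, then $h(s_n)^{-1}h(s_n+\delta_n)\to\id$.
\item[(ii)] Every sequence $s_n\to\infty$ has a subsequence along which $h(s_n)^{-1}h(s_n+v)\to f(v)$ locally uniformly in $v\ge0$, where $f:[0,\infty)\to\Aff$ is continuous and $f(0)=\id$. Along it, under $\P_{s_n}$, we have $(h(s_n)^{-1}X,\,T-s_n)\wc(X',V)$, where
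\begin{equation}\label{eq:limit}
\P[X'\in\cdot\,,V>v]=e^{-v}f(v)H,\qquad v\ge0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_s$ be the law of $X$ under $\P_s$. Since $\P[T>s_n+\delta_n]\sim\P[T>s_n]$, the total variation distance between $M_{s_n}$ and $M_{s_n+\delta_n}$ tends to $0$. So $h(s_n)^{-1}M_{s_n}$ and $h(s_n+\delta_n)^{-1}M_{s_n}$ both converge to $H$. Convergence of types gives (i).

By (i), for each compact neighborhood of $\id$ there is $\delta>0$ such that $h(s)^{-1}h(s')$ lies in it when $s$ is large and $|s'-s|\le\delta$. Multiply finitely many such factors. It follows that, on bounded intervals, the functions $v\mapsto h(s_n)^{-1}h(s_n+v)$ eventually take values in a compact subset of $\Aff$ and are asymptotically equicontinuous. The Arzel\`a--Ascoli diagonal argument produces $f$. Finally,
\[
\P_{s_n}[h(s_n)^{-1}X\in\cdot\,,T-s_n>v]=\P_{s_n}[T>s_n+v]\;h(s_n)^{-1}M_{s_n+v}\wc e^{-v}f(v)H.
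\]
The pair is tight, and these limits determine the law of every limit point.
\end{proof}

For $\rho,k\in\R$ define a linear functional $H_{\rho,k}$ on $C_c^\infty(\R)$ by
\begin{equation}\label{eq:Hrk}
\langle H_{\rho,k},\varphi\rangle=\int\big(\varphi(x)-(\rho x+k)\varphi'(x)\big)\,H(dx).
\end{equation}
We identify measures with the functionals they define. Thus $H_{0,0}=H$.

\begin{lem}\label{lem:diff}
In the setting of Lemma \ref{lem:compact}\textup{(ii)}, the affine map $(\rho,k)\mapsto H_{\rho,k}$ is injective. Fix $v\ge0$. Let $Q_\delta$ be the law of $f(v)^{-1}X'$ given $v<V\le v+\delta$, and write
\[
f(v)^{-1}f(v+\delta)x=x+\delta(\rho_\delta x+k_\delta).
\]
Then $(\rho_\delta,k_\delta)$ stays bounded as $\delta\downarrow0$, and $\langle Q_\delta-H_{\rho_\delta,k_\delta},\varphi\rangle\to0$ for all $\varphi\in C_c^\infty(\R)$. In particular, if $Q_\delta\wc Q$, then $(\rho_\delta,k_\delta)$ converges to the unique solution of $H_{\rho,k}=Q$.
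\end{lem}

\begin{proof}
Suppose $H_{\rho,k}=H$ with $(\rho,k)\neq(0,0)$. The signed Radon measure $(\rho x+k)H(dx)$ has zero derivative, so it equals $c\,dx$ for a constant $c$. Since $1/|\rho x+k|$ is not integrable at infinity, $c=0$. Then $H$ is carried by the zero set of $\rho x+k$, contrary to non-degeneracy. This proves injectivity. We may therefore choose $\varphi_1,\varphi_2\in C_c^\infty$ so that the linear map $(\rho,k)\mapsto(\langle H-H_{\rho,k},\varphi_j\rangle)_{j=1,2}$ is invertible.

Put $f_\delta=f(v)^{-1}f(v+\delta)$ and $r_\delta=|(\rho_\delta,k_\delta)|$. Continuity of $f$ gives $\delta r_\delta\to0$. By \eqref{eq:limit}, $H-e^{-\delta}f_\delta H=(1-e^{-\delta})Q_\delta$, that is,
\[
f_\delta H-H=(1-e^{-\delta})(f_\delta H-Q_\delta).
\]
Apply both sides to $\varphi\in C_c^\infty$, expand the left side by Taylor's formula, and divide by $\delta$. Only $x$ in a fixed compact set contributes, so
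\[
\langle H-H_{\rho_\delta,k_\delta},\varphi\rangle+O(\delta r_\delta^2)=\langle H-Q_\delta,\varphi\rangle+o(1).
\]
Taking $\varphi=\varphi_1,\varphi_2$ gives $r_\delta=O(1)+o(r_\delta)$. Hence $r_\delta$ is bounded, and the remaining assertions follow.
\end{proof}

\subsection{Standard CEVM Properties}

In the next theorem $G$ may be degenerate. The new implication is (iii)$\,\Rightarrow\,$(iv). The links between the CEVM, ERV and random norming go back to \cite[Proposition 1 and Section 4]{HR}, and formula \eqref{eq:mu} is that of \cite{RZ}.

\begin{thm}\label{thm:same}
For a given normalization $(\alpha,\beta)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(X,Y)$ follows a CEVM.
\item[(ii)] \textup{(D)} holds and $(\alpha,\beta)$ is ERV.
\item[(iii)] \textup{(D)} and \textup{(R)} hold.
\item[(iv)] \textup{(R)} holds, $(\alpha,\beta)\in\ERV_{\rho,k}$ for some $(\rho,k)$, and $G$ is not a point mass $\epsilon_c$ with $\rho c+k=0$.
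\end{enumerate}
In this case $(\rho,k)$ is the unique solution of $H_{\rho,k}=G$, and
\begin{equation}\label{eq:mu}
\mu([-\infty,x]\times(y,\infty])=\int_y^\infty G\big(u^{-\rho}(x-\psi(u))\big)\,\nu_1(du).
\end{equation}
\end{thm}

\begin{proof}
(i)$\,\Rightarrow\,$(ii). For each $v$, the law of $g(s)^{-1}X$ under $\P_{s+v}$ has a non-degenerate limit. The case $v=0$ is (D). Hence the law of $g(s+v)^{-1}X$ under $\P_{s+v}$ also converges, and by convergence of types so does $g(s)^{-1}g(s+v)$.

(ii)$\,\Rightarrow\,$(iii). In Lemma \ref{lem:compact} with $h=g$, we have $f=m_{\rho,k}$ for every subsequence. By \eqref{eq:limit}, the law of $(X',V)$ does not depend on the subsequence. Thus, under $\P_s$,
\[
Z=[g(s)^{-1}g(T)]^{-1}g(s)^{-1}X\wc m_{\rho,k}(V)^{-1}X'.
\]

(iii)$\,\Rightarrow\,$(iv). Take a subsequence as in Lemma \ref{lem:compact} with $h=g$. Since $g(s_n)^{-1}X=g(s_n)^{-1}g(T)Z$, relation \eqref{eq:joint} shows that $(X',V)$ has the law of $(f(V)\xi,V)$. As $f$ is continuous, $Q_\delta\wc G$ at every $v\ge0$. By Lemma \ref{lem:diff}, $(\rho_\delta,k_\delta)\to(\rho,k)$, the unique solution of $H_{\rho,k}=G$. This pair depends neither on $v$ nor on the subsequence.

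Write $f=(f_1,f_2)$. We have shown that $f_1$ and $f_2$ have right derivatives $\rho f_1$ and $kf_1$ everywhere. A continuous function with a continuous right derivative is $C^1$, so $f=m_{\rho,k}$. Therefore $g(s)^{-1}g(s+v)\to m_{\rho,k}(v)$ for $v\ge0$, and by inversion for $v<0$. Moreover,
\begin{equation}\label{eq:mix}
H\text{ is the law of }m_{\rho,k}(V)\xi.
\end{equation}
This law is degenerate exactly when $G=\epsilon_c$ for a common fixed point $c$ of the maps $m_{\rho,k}(v)$, that is, when $\rho c+k=0$.

(iv)$\,\Rightarrow\,$(i). By \eqref{eq:joint} and local uniformity in \eqref{eq:erv}, convergence \eqref{eq:cevm} holds with $\mu$ the image of $G\times\nu_1$ under $(z,u)\mapsto(u^\rho z+\psi(u),u)$. This is \eqref{eq:mu}. Each $\mu(\cdot\times(y,\infty])$ is a multiple of an affine image of the law \eqref{eq:mix}, and so is non-degenerate.
\end{proof}

Thus, if (R) holds with non-degenerate $G$, then ERV, the CEVM and the single limit (D) are all equivalent.

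\subsection{Counter-examples}\label{sec:construct}

The following construction shows that (D) alone is not enough. Let $H$ be non-degenerate. Let $(\rho_n,k_n)$, $n\ge0$, be pairs for which $H_{\rho_n,k_n}$ is a probability measure. Define $h(0)=\id$ and
\[
h(n+v)=h(n)\,m_{\rho_n,k_n}(v),\qquad 0\le v\le1.
\]
Let $T\sim\mathrm{Exp}(1)$ and $Y=e^T$. Given $T=s\in[n,n+1)$, let $X$ have law $h(s)H_{\rho_n,k_n}$. For $\varphi\in C_c^\infty$ and non-integer $s$, \eqref{eq:Hrk} gives
\[
-\frac{d}{ds}\Big(e^{-s}\langle h(s)H,\varphi\rangle\Big)=e^{-s}\,\EP[\varphi(X)\mid T=s].
\]
Integrating, we find that $X$ has law exactly $h(s)H$ under $\P_s$. So (D) holds.

If the pairs $(\rho_n,k_n)$ alternate between two different values, then $h$ is not ERV. In that case no CEVM holds under any normalization. Indeed, by convergence of types, a CEVM normalization would agree asymptotically with $h$ up to a fixed element of $\Aff$, and this would make $h$ ERV.

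\begin{prop}\label{prop:whichH}
Let $H$ be non-degenerate. Condition \textup{(D)} with limit $H$ implies a CEVM for every $(X,Y)$ if and only if $H$ has no representation \eqref{eq:mix} with $(\rho,k)\ne(0,0)$.
\end{prop}

\begin{proof}
First, $H$ has the form \eqref{eq:mix} if and only if $H_{\rho,k}=G$. One direction is Theorem \ref{thm:same} applied to $X=m_{\rho,k}(T)\xi$, with $T\sim\mathrm{Exp}(1)$ independent of $\xi$. The other is the construction above with constant parameters. If a representation with $(\rho,k)\neq(0,0)$ exists, alternating between $(\rho,k)$ and $(0,0)$ gives (D) without a CEVM.

Suppose there is none, and assume (D). Let $(\rho,k)$ be a limit point of $(\rho_\delta,k_\delta)$ in Lemma \ref{lem:diff}. Then $H_{\rho,k}$ is a vague limit of probability measures, and hence a measure. Test it with $\varphi(\cdot/R)$, where $\varphi=1$ near $0$, and let $R\to\infty$. Dominated convergence in \eqref{eq:Hrk} shows that its mass is $1$. So $(\rho,k)=(0,0)$. Hence every $f$ has zero right derivative, $f\equiv\id$, and the normalization is in $\ERV_{0,0}$. Theorem \ref{thm:same}(ii) applies.
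\end{proof}

For example, (D) suffices if $H$ has two atoms. It does not suffice if $H$ is standard normal, since then $H_{-1,0}=x^2H(dx)$.

\section{General Normalization for $X$}\label{sec:genX}

From now on $(\alpha,\beta)$ is the normalization in \Kp\ or (R), and $(A,B)$ is an unrelated normalization in (D) or in the CEVM. Their relative position is
\begin{equation}\label{eq:theta}
\theta(s)=h(s)^{-1}g(s)=\bigg(\frac{\alpha(e^s)}{A(e^s)},\ \frac{\beta(e^s)-B(e^s)}{A(e^s)}\bigg).
\end{equation}
Thus $W:=(X-B(Y))/A(Y)$ equals $\theta(T)Z$.

\subsection{Affine Images of $G$}

Affine images of a law can be linearly dependent: the uniform law on $[0,1]$ is the average of two of its images. The next lemma limits the extent of such dependence.

\begin{lem}\label{lem:count}
Let $G$ be a non-degenerate law on $\R$, and let $\mathcal V$ be a finite-dimensional space of linear functionals on $C_c^\infty(\R)$. Then $\Gamma=\{\theta\in\Affc:\theta G\in\mathcal V\}$ is closed and countable.
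\end{lem}

\begin{proof}
The set $\Gamma$ is closed because $\theta\mapsto\theta G$ is weakly continuous and $\mathcal V$ is closed under pointwise limits. It has finitely many points with $p=0$, because point masses are linearly independent. Suppose $\Gamma\cap\Aff$ is uncountable.

\emph{An analytic arc.} For $\operatorname{Im}z>0$ let $S(z)=\int(z-x)^{-1}G(dx)$ be the Stieltjes transform of $G$. The transform of $(p,q)G$ is
\[
F_{p,q}(z)=p^{-1}S\big((z-q)/p\big).
\]
The transform is linear and injective on real finite signed measures. Let $\mathcal C$ be the real span of the functions $F_{p,q}$ with $(p,q)\in\Gamma\cap\Aff$. It is finite-dimensional, and $(p,q)\in\Gamma$ if and only if $F_{p,q}\in\mathcal C$.

Let $\Phi(p,q)$ be the squared distance from $F_{p,q}$ to $\mathcal C$ in $L^2$ of the segment $[i,i+1]$. Then $\Phi$ is real-analytic on $\Aff$, and by the identity theorem its zero set is $\Gamma\cap\Aff$. This set contains a non-constant analytic arc. That is clear if $\Phi\equiv0$. Otherwise each zero lies in a set $\{\Psi=0,\ \nabla\Psi\ne0\}$, where $\Psi$ is $\Phi$ or one of its partial derivatives. These sets are covered by countably many analytic arcs. One of the arcs contains uncountably many zeros, and $\Phi$ vanishes identically on it.

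\emph{Translations and dilations.} Distinct translates of a non-zero finite measure are linearly independent, as one sees from Fourier transforms near the origin. So $p$ is not constant on the arc. We may parametrize a subarc as $(e^\tau,q(\tau))$, with $\tau$ in an open interval. Put $x(\tau)=-e^{-\tau}q'(\tau)$.

Suppose $x(\tau)\equiv x_0$. Then $q(\tau)=q_0-x_0e^\tau$, so the laws of $e^\tau(\xi-x_0)$ span a finite-dimensional space. Push them forward under $\log|\cdot|$ on $\R\setminus\{0\}$. As $G\ne\epsilon_{x_0}$, we obtain distinct translates of a non-zero finite measure, a contradiction. Hence $x(\tau)$ takes two different values $x_1$ and $x_2$.

\emph{A differential equation.} Write $F(\tau,z)=e^{-\tau}S(w)$, where $w=e^{-\tau}(z-q(\tau))$. Then $\partial_\tau w=-(w-x(\tau))$. By induction on $j$,
\[
\partial_\tau^jF=e^{-\tau}\Big((x(\tau)-w)^jS^{(j)}(w)+\sum_{l<j}P_{jl}(\tau,w)S^{(l)}(w)\Big),
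\]
where $P_{jl}$ is a polynomial in $w$ of degree at most $l$. All the functions $\partial_\tau^jF(\tau,\cdot)$ lie in $\mathcal C$, so for fixed $\tau$ they are linearly dependent. Thus, for each $r=1,2$, the function $S$ satisfies on the upper half-plane an equation
\begin{equation}\label{eq:ode}
(w-x_r)^nS^{(n)}(w)+\sum_{l<n}P_l(w)S^{(l)}(w)=0,\qquad\deg P_l\le l.
\end{equation}
The order $n\ge1$ and the polynomials $P_l$ may depend on $r$.

The only finite singular point of \eqref{eq:ode} is $x_r$. So $S$ continues analytically to the simply connected domain $\Omega_r=\C\setminus\{x_r-iy:y\ge0\}$. The set $\Omega_1\cap\Omega_2$ is connected, and $\Omega_1\cup\Omega_2=\C$. Hence $S$ is entire.

By the degree bounds in \eqref{eq:ode}, the vector $\mathbf s=(S,wS',\dots,w^{n-1}S^{(n-1)})$ satisfies $|\mathbf s'(w)|\le C|\mathbf s(w)|/|w|$ for large $|w|$. Gronwall's inequality along rays shows that $S$ has polynomial growth. So $S$ is a polynomial. This is impossible, since $iyS(iy)\to1$ as $y\to\infty$.
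\end{proof}

Call a random vector $\zeta$ \emph{tight} if $\lim_{L\to\infty}\limsup_{s\to\infty}\P_s[|\zeta|>L]=0$.

\begin{lem}\label{lem:tight}
Assume either \Kp\ with non-degenerate $G$, or \textup{(R)} and $\alpha=O(A)$. If $W=\theta(T)Z$ is tight, then so is $\theta(T)$.
\end{lem}

\begin{proof}
Write $\theta=(p,q)$. In the second case $p$ is bounded, and $q(T)=W-p(T)Z$ is tight.

In the first case, choose $\eta>0$ and bounded open intervals $I_1,I_2$ at positive distance with $G(I_j)>\eta$. With $\P_s$-probability tending to one, $G_Y(I_j)>\eta$ for both $j$. For every $L$ there is $L'$ such that any $(p,q)\in\Aff$ with $|(p,q)|>L'$ satisfies $|px+q|>L$ on all of $I_1$ or on all of $I_2$. Conditioning on $Y$ gives
\[
\P_s[|W|>L]\ge\eta\,\P_s[|\theta(T)|>L']-o(1).\qedhere
\]
\end{proof}

\subsection{CEVM Properties}

Our Tauberian condition is a form of Schmidt's condition of slow decrease \cite[Section 1.7]{BGT}. Say that $(\alpha,\beta)$ satisfies (T) \emph{at scale $A$} if
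\begin{equation}\tag{T}
\lim_{\lambda\downarrow1}\ \limsup_{t\to\infty}\ \sup_{1\le u\le\lambda}\frac{U(t)-U(tu)}{A(t)}=0
\end{equation}
for two combinations $U=c_1\alpha+c_2\beta$ whose coefficient vectors $(c_1,c_2)$ are linearly independent. If $\alpha$ and $\beta$ are eventually monotone, in either direction, then (T) holds at every scale.

\begin{thm}\label{thm:main}
Suppose \Kp\ holds with normalization $(\alpha,\beta)$ and non-degenerate limit $G$. The following are equivalent.
\begin{enumerate}
\item[(a)] \textup{(D)} holds with some normalization $(A,B)$, and \textup{(T)} holds at scale $A$.
\item[(b)] $(X,Y)$ follows a CEVM with some normalization $(A,B)$, and \textup{(T)} holds at scale $A$.
\item[(c)] One of the following holds:
\begin{enumerate}
\item[(I)] $(\alpha,\beta)\in\ERV_{\rho,k}$ for some $\rho,k$;
\item[(II)] $\alpha=o(A)$ and $(A,\beta)\in\ERV_{\rho,k}$ for some $A>0$, some $\rho$, and some $k\ne0$.
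\end{enumerate}
\end{enumerate}
In this case every normalization satisfying \textup{(D)} yields a CEVM. Up to an increasing affine map of $x$, the limit measure is \eqref{eq:mu} in case \textup{(I)}, and is the image of $\nu_1$ under $u\mapsto(\psi(u),u)$ in case \textup{(II)}.

The theorem remains true with \textup{(R)} in place of \Kp, provided $\alpha=O(A)$ is added to \textup{(a)} and \textup{(b)}.
\end{thm}

\begin{proof}
Assume (c). In case (I), apply Theorem \ref{thm:same}(iv) with $(A,B)=(\alpha,\beta)$. In case (II), $(X-\beta(Y))/A(Y)=Z\alpha(Y)/A(Y)\wc0$ under $\P_s$, so Theorem \ref{thm:same}(iv) applies to $(A,\beta)$ with limit $\epsilon_0$. This gives a CEVM with the stated limit measure. In both cases $\alpha=O(A)$, and local uniformity in \eqref{eq:erv} gives (T) for $U=\alpha$ and $U=\beta$. So (b) holds. By convergence of types, any other normalization satisfying (D) agrees asymptotically with this one up to a fixed element of $\Aff$, and so also yields a CEVM.

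Clearly (b) implies (a). Assume (a). We show that $\theta(s)$ in \eqref{eq:theta} converges. Let $\ell_1,\ell_2$ be the linear forms $(p,q)\mapsto c_1p+c_2q$ supplied by (T), and let $u(s)$ denote either of the functions $\ell_j(\theta(s))$.

\emph{Step 1: $\theta$ is eventually bounded.} Along any subsequence from Lemma \ref{lem:compact}, we have $W\wc f(V)^{-1}X'$. So $W$ is tight, and by Lemma \ref{lem:tight} so is $\theta(T)$.

We have $u(s)=(U(e^s)-c_2B(e^s))/A(e^s)$. By (T) and Lemma \ref{lem:compact}(i), for each $\eta\in(0,1/2)$ there is $\delta>0$ such that, for large $s$ and $s\le s'\le s+\delta$,
\begin{equation}\label{eq:onesided}
u(s')\ge r\,(u(s)-\eta),\qquad r:=\frac{A(e^s)}{A(e^{s'})}\in[1-\eta,1+\eta].
\end{equation}
Let $s_n\to\infty$. If $u(s_n)\to+\infty$, then $u\to+\infty$ uniformly on $[s_n,s_n+\delta]$. If $u(s_n)\to-\infty$, then $u\to-\infty$ uniformly on $[s_n-\delta,s_n]$. Both contradict tightness, since $\P_s[T\le s+\delta]\to1-e^{-\delta}$. So $u$ is eventually bounded. Since $\ell_1$ and $\ell_2$ are independent, $\theta(s)$ eventually lies in a compact set $\mathcal K\subset\Affc$. Now \eqref{eq:onesided} gives
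\begin{equation}\label{eq:omega}
\omega(\delta):=\limsup_{s\to\infty}\ \sup_{s\le s'\le s+\delta}\big(u(s)-u(s')\big)\to0\qquad\text{as }\delta\downarrow0.
\end{equation}

\emph{Step 2: limits along sequences.} Given $s_n\to\infty$, pass to a subsequence as in Lemma \ref{lem:compact}. As in Helly's theorem, pass to a further subsequence along which $u(s_n+w)\to\bar u(w)$ for all rational $w>0$ and both choices of $u$. By \eqref{eq:omega}, $\bar u(w')\ge\bar u(w)-\omega(w'-w)$ for $w<w'$. Hence $\bar u$ has one-sided limits at every $v>0$. These limits coincide outside a countable set $N$, which we take to serve for both choices of $u$.

Let $v_n\to v\notin N$, and take rationals $w<v<w'$. By \eqref{eq:omega}, every limit point of $u(s_n+v_n)$ lies between $\bar u(w)-\omega(w'-w)$ and $\bar u(w')+\omega(w'-w)$. Letting $w,w'\to v$, we obtain a function $\theta_\infty:(0,\infty)\setminus N\to\mathcal K$, continuous on its domain, such that
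\[
\theta(s_n+v_n)\to\theta_\infty(v)\qquad\text{whenever }v_n\to v\in(0,\infty)\setminus N.
\]

Now $h(s_n)^{-1}X=h(s_n)^{-1}h(T)\,\theta(T)Z$. By \eqref{eq:joint} and the continuous mapping theorem, $(X',V)$ has the law of $(f(V)\theta_\infty(V)\xi,V)$. So $Q_\delta\wc\theta_\infty(v)G$ at each $v\in(0,\infty)\setminus N$. By Lemma \ref{lem:diff}, $\theta_\infty(v)G$ equals some $H_{\rho,k}$. It therefore lies in the span $\mathcal V$ of $H_{0,0}$, $H_{1,0}$ and $H_{0,1}$. With $\Gamma$ as in Lemma \ref{lem:count},
\begin{equation}\label{eq:inGamma}
\theta_\infty(v)\in\Gamma\cap\mathcal K,\qquad v\in(0,\infty)\setminus N.
\end{equation}
The set $\Gamma\cap\mathcal K$ is compact and countable, and it does not depend on the sequence $s_n$.

\emph{Step 3: $\theta$ converges.} Suppose $\liminf u<\limsup u$ for $u=\ell_j(\theta)$. The set $\ell_j(\Gamma\cap\mathcal K)$ is compact and countable. So there is an interval $[c,c+\eta]$, with $\eta>0$, that misses this set and satisfies $\liminf u<c<c+\eta<\limsup u$. Choose $\delta$ with $\omega(2\delta)<\eta$. Choose $r_n<r_n'$ tending to infinity with $u(r_n)>c+\eta$ and $u(r_n')<c$, and put
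\[
s_n=\sup\{s\in[r_n,r_n']:u(s)>c+\eta\}.
\]
There is a point of $[s_n-\delta,s_n]$ at which $u>c+\eta$. Hence, for large $n$, we have $u>c$ on $[s_n,s_n+\delta]$, and so $r_n'>s_n+\delta$. By the definition of $s_n$, it follows that $c<u\le c+\eta$ on $(s_n,s_n+\delta]$. Applying Step 2 to this sequence gives $\ell_j(\theta_\infty(v))\in[c,c+\eta]$ for $v\in(0,\delta)\setminus N$. This contradicts \eqref{eq:inGamma}. Thus $\theta(s)\to\theta_*=(p,q)\in\Affc$.

\emph{Step 4: conclusion.} Under $\P_s$ we now have $W\wc\theta_*\xi$. So (R) and (D) both hold for $(A,B)$. By Theorem \ref{thm:same}, $(A,B)\in\ERV_{\rho,k'}$ for some $\rho,k'$. If $p>0$, then
\[
g(s)^{-1}g(s+v)=\theta(s)^{-1}\,h(s)^{-1}h(s+v)\,\theta(s+v)
\]
converges in $\Aff$, which is (I). If $p=0$, then $\alpha=o(A)$ and $\beta=B+(q+o(1))A$. Hence $(A,\beta)\in\ERV_{\rho,k}$ with $k=\rho q+k'$. Since $\theta_*G=\epsilon_q$, Theorem \ref{thm:same}(iv) gives $k\ne0$. This is (II).
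\end{proof}

Call $K$ \emph{stochastically monotone} if $K(t,\cdot)$ is monotone in $t$ for the usual stochastic order.

\begin{cor}\label{cor:mono}
Let $G$ be non-degenerate. Suppose either that \Kp\ holds with $\alpha$ and $\beta$ eventually monotone, or that \textup{(K)} holds with $K$ stochastically monotone. Then the following are equivalent: \textup{(D)} holds with some normalization; a CEVM holds with some normalization; \textup{(I)} or \textup{(II)} holds.
\end{cor}

\begin{proof}
In the first case (T) holds at every scale. In the second, choose continuity points $\pi_1<\pi_2$ of the quantile function of $G$ at which it takes values $x_1<x_2$. The $\pi_j$-quantile $q_j(t)$ of $K(t,\cdot)$ is monotone in $t$, and $(q_j(t)-\beta(t))/\alpha(t)\to x_j$. Define $\alpha_0$ and $\beta_0$ by $\beta_0+x_j\alpha_0=q_j$ for $j=1,2$. Then $\alpha_0\sim\alpha$ and $\beta_0-\beta=o(\alpha)$. Replacing $(\alpha,\beta)$ by $(\alpha_0,\beta_0)$ therefore affects none of (K), (I) and (II), and the new pair satisfies (T) at every scale.
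\end{proof}

If $\alpha$ and $\beta$ are unrestricted, their oscillations are averaged into the limit.

\begin{prop}\label{prop:general}
Suppose \Kp\ holds with non-degenerate $G$. Then $(X,Y)$ follows a CEVM with normalization $(A,B)$ if and only if $(A,B)\in\ERV_{\rho,k}$ for some $(\rho,k)$ and
\begin{equation}\label{eq:avg}
\EP\bigg[G\bigg(\frac{A(Y)x+B(Y)-\beta(Y)}{\alpha(Y)}\bigg)\,\bigg|\,Y>t\bigg]\wc G'(x),
\end{equation}
where $G'$ is a law on $\R$ other than a point mass $\epsilon_c$ with $\rho c+k=0$. The limit measure is then \eqref{eq:mu} with $G'$ in place of $G$.
\end{prop}

\begin{proof}
The left side of \eqref{eq:avg} is the conditional distribution function of $W^\circ=\theta(T)\xi$, where $\xi$ is independent of $Y$. By Theorem \ref{thm:same}(iv), it is enough to show that $W$ converges in law under $\P_s$ if and only if $W^\circ$ does, with the same limit. If either converges, then Lemma \ref{lem:tight}, applied with $Z$ or with $\xi$, shows that $\theta(T)$ is tight. For $\theta=(p,q)$ we have $\dbl(\theta G_Y,\theta G)\le(1\vee p)\,\dbl(G_Y,G)$. So by \Kp, the distance between the laws of $W$ and $W^\circ$ tends to $0$.
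\end{proof}

\subsection{Counter-examples}

In the following examples $Y\sim\text{Pareto}(1)$. The first shows that, without (T), conditions (K) and (D) together do not give a CEVM, even when one of $\alpha,\beta$ is monotone.

\begin{exa}\label{ex:switch}
Let $H$ be the law of $E_1+2E_2$, where $E_1,E_2$ are independent $\mathrm{Exp}(1)$ variables. The Fourier transform of $H_{0,k}$ is
\[
\frac{1-ik\lambda}{(1-i\lambda)(1-2i\lambda)}.
\]
Thus $H_{0,2}$ is the law of $E_1$, and $H_{0,1}$ is the law of $2E_1$. Apply the construction of Section \ref{sec:construct} with $\rho_n=0$ and with $k_n$ alternating between $1$ and $2$. It gives $X=\beta(Y)+\alpha(Y)\xi$, where $\xi\sim\mathrm{Exp}(1)$ is independent of $Y$ and
\[
\beta(e^s)=\int_0^sk_{\lfloor r\rfloor}\,dr,\qquad\alpha(e^s)=2/k_{\lfloor s\rfloor}.
\]
Here $\beta$ is increasing and (K) holds exactly. Given $Y>t$, the variable $X-\beta(t)$ has law $H$ for every $t\ge1$. Yet no CEVM holds under any normalization. \qed
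\end{exa}

Next we show that, in general, no condition on $\alpha$ and $\beta$ alone decides whether a CEVM exists.

\begin{exa}\label{ex:noG}
Let $\iota(t)\in\{0,1\}$ be the parity of $\lfloor t\rfloor$, and set
\[
(\alpha(t),\beta(t))=\begin{cases}(1,\,2\iota(t))&\text{if }\lfloor\sqrt{\log t}\rfloor\text{ is even},\\(2,\,\iota(t))&\text{otherwise.}\end{cases}
\]
Put $X=\beta(Y)+\alpha(Y)\xi$ with $\xi$ independent of $Y$, so that (K) holds exactly. Given $Y>t$, the variable $\iota(Y)$ is asymptotically a Bernoulli$(1/2)$ variable $\zeta$, independent of which case applies to $Y$.

If $\xi\sim\text{Bernoulli}(1/2)$, then $\xi+2\zeta$ and $2\xi+\zeta$ are both uniform on $\{0,1,2,3\}$. So (D) holds with $(A,B)=(1,0)$, and Theorem \ref{thm:same}(ii) gives a CEVM.

If $\xi$ is standard normal, take $t=\exp(n^2)$. The law of $X$ given $Y>t$ tends to that of $\xi+2\zeta$ along even $n$, and to that of $2\xi+\zeta$ along odd $n$. These laws have excess kurtosis $-1/2$ and $-2/289$, so their types differ. Hence (D) fails under every normalization, and there is no CEVM.

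In particular $(\alpha,\beta)$ satisfies neither (I) nor (II). The Bernoulli case therefore shows that (T) cannot be removed from statement (b) of Theorem \ref{thm:main}. \qed
\end{exa}

Finally, the bound $\alpha=O(A)$ is needed when only (R) is assumed.

\begin{exa}
Let $X$ be standard normal and independent of $Y$, so that a CEVM holds with $(A,B)=(1,0)$. Take the increasing functions $\alpha(t)=e^{2t}$ and $\beta(t)=e^{2t}(2+\sin t)$. Then $Z=Xe^{-2Y}-2-\sin Y$ satisfies (R) with an arcsine limit. Both (I) and (II) fail, because $\alpha$ grows exponentially. \qed
\end{exa}

\subsection{Relation to the Heffernan and Tawn Model}

In applications the conditioning variable is often put on the exponential scale $y=\log t$, with scaling function $y^\kappa$, $\kappa<1$, and centering function $\lambda y$; see \cite[Section 2]{WTDE}. In our notation $\alpha(t)=(\log t)^\kappa$ and $\beta(t)=\lambda\log t$. These are monotone, so Corollary \ref{cor:mono} applies.

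If $\kappa>0$ or $\lambda=0$, the pair is in $\ERV_{0,0}$. If $\kappa=0$, it is in $\ERV_{0,\lambda}$. If $\kappa<0$ and $\lambda\neq0$, the pair is not ERV, and the theorem of \cite{RZ} yields no model. This is case (II) with $A=1$. Thus kernel convergence gives a CEVM throughout the parametric family, but in the last range no CEVM carries any information about $G$.

More generally, in case (II) the law $H$ is, up to type and reflection, a generalized Pareto law. This is what the theorem of Balkema and de Haan \cite{BdH} and Pickands \cite{Pic} gives when $X$ is an increasing function of $Y$.

\section{General Normalizations for both $X$ and $Y$}\label{sec:genY}

Let $F_Y\in D(G_\gamma)$, with upper endpoint $y^*$, and let $X=(X_1,\dots,X_d)$. We standardize $Y$ as in \cite[Section 5.1]{RZ}. It is shown there that some continuous, strictly increasing function $b^*$ satisfies $(b^*-b)/a\to0$. It maps a half-line $[t_0,\infty)$ onto an interval $[y_0,y^*)$. The variable $Y^*=(b^*)^{-1}(Y\vee y_0)$ is standard, and
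\begin{equation}\label{eq:bstar}
\frac{b^*(tu)-b(t)}{a(t)}\to\frac{u^\gamma-1}{\gamma}\qquad\text{locally uniformly in }u>0.
\end{equation}

Vectors are normalized componentwise. A CEVM for $(X,Y)$ means that \eqref{eq:cevm} holds on $[-\infty,\infty]^d\times\overline{\mathbb E}_\gamma$ and that each $(X_j,Y)$ follows a CEVM. Conditions \Kp\ and (R) now refer to thresholds $y\uparrow y^*$ and to normalizing functions $\tilde\alpha(y)$ and $\tilde\beta(y)$. Put $\alpha=\tilde\alpha\circ b^*$ and $\beta=\tilde\beta\circ b^*$.

\begin{thm}\label{thm:gen}
Let $G$ be a law on $\R^d$ with non-degenerate margins.
\begin{enumerate}
\item Suppose \textup{(R)} holds with limit $G$. The following are equivalent:
\begin{itemize}
\item for each $j$, the law of $(X_j-\tilde\beta_j(y))/\tilde\alpha_j(y)$ given $Y>y$ has a non-degenerate limit on $\R$ as $y\uparrow y^*$;
\item $(X,Y)$ follows a CEVM with normalization $(\alpha,\beta)$;
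\item each $(\alpha_j,\beta_j)$ is ERV.
\end{itemize}
\item Suppose \Kp\ holds with limit $G$, and all $\tilde\alpha_j,\tilde\beta_j$ are monotone near $y^*$. The following are equivalent:
\begin{itemize}
\item for each $j$, the law of $X_j$ given $Y>y$ has a non-degenerate limit on $\R$ under some affine normalization as $y\uparrow y^*$;
\item $(X,Y)$ follows a CEVM with some normalization;
\item each $(\alpha_j,\beta_j)$ satisfies \textup{(I)} or \textup{(II)}.
\end{itemize}
Monotonicity may be dropped if \textup{(T)} for each $(\alpha_j,\beta_j)$, at the scale used for $X_j$, is added to the first two statements.
\end{enumerate}
Up to increasing affine maps of the first $d$ coordinates, the limit measure is the image of $G\times\nu_1$ under
\begin{equation}\label{eq:mugen}
(z,u)\mapsto\Big(\big(\sigma_ju^{\rho_j}z_j+\psi_j(u)\big)_{j\le d},\ \frac{u^\gamma-1}{\gamma}\Big).
\end{equation}
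Here $\rho_j$ and $\psi_j$ come from \textup{(I)} or \textup{(II)}, with $\sigma_j=1$ in case \textup{(I)} and $\sigma_j=0$ in case \textup{(II)}.
\end{thm}

\begin{proof}
We have $\{Y>b^*(t)\}=\{Y^*>t\}$ for $t\ge t_0$. So the hypotheses, and the first statement of each part, are the corresponding conditions for the pairs $(X_j,Y^*)$. In each part the second statement implies the first, by \eqref{eq:bstar}. The first implies the third, by Theorem \ref{thm:same} or Theorem \ref{thm:main} applied to each $(X_j,Y^*)$.

Assume the third statement. Let $A_j=\alpha_j$ in case (I), and let $A_j$ be the function $A$ in case (II). With $Z_j=(X_j-\beta_j(Y^*))/\alpha_j(Y^*)$,
\[
\frac{X_j-\beta_j(t)}{A_j(t)}=\frac{\alpha_j(Y^*)}{A_j(t)}\,Z_j+\frac{\beta_j(Y^*)-\beta_j(t)}{A_j(t)}.
\]
Relation \eqref{eq:joint} holds for the vector $Z$ and $Y^*$, for the same reason as before. Combining it with \eqref{eq:erv}, \eqref{eq:bstar} and the continuous mapping theorem gives \eqref{eq:cevm}, with the limit described by \eqref{eq:mugen}. Non-degeneracy, and (T) at scale $A_j$, were checked in the proof of Theorem \ref{thm:main}. Convergence of types in each coordinate gives uniqueness up to affine maps.
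\end{proof}

\section{Conclusions and Future Directions}

Under kernel convergence with a monotone normalization, the existence of a CEVM is decided by the normalization alone, through (I) and (II). It can also be checked one coordinate at a time from the law of $X_j$ given $Y>t$. For oscillating normalizations both statements are false, and the criterion must involve $G$, as it does in \eqref{eq:avg}.

We have treated componentwise normalization and a single conditioning variable. Matrix normalizations need a different argument, because Lemma \ref{lem:count} fails for them: the rotations of the density $(1+\cos\phi)/2\pi$ on the unit circle span a space of dimension three. Conditioning on several extreme variables would replace the one-parameter equation \eqref{eq:limit} by a system, and we do not know the analogue of the dichotomy in that setting.

\begin{thebibliography}{99}

\bibitem{BdH} A.~A. Balkema and L.~de Haan. Residual life time at great age. \emph{Ann. Probab.} 2 (1974), 792--804.

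\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.

\bibitem{DR} B.~Das and S.~I. Resnick. Conditioning on an extreme component: model consistency with regular variation on cones. \emph{Bernoulli} 17 (2011), 226--252.

\bibitem{dHF} L.~de Haan and A.~Ferreira. \emph{Extreme Value Theory: An Introduction}. Springer, 2006.

\bibitem{DJ} H.~Drees and A.~Jan{\ss}en. Conditional extreme value models: fallacies and pitfalls. \emph{Extremes} 20 (2017), 777--805.

\bibitem{HR} J.~E. Heffernan and S.~I. Resnick. Limit laws for random vectors with an extreme component. \emph{Ann. Appl. Probab.} 17 (2007), 537--571.

\bibitem{HT} J.~E. Heffernan and J.~A. Tawn. A conditional approach for multivariate extreme values. \emph{J. R. Stat. Soc. Ser. B} 66 (2004), 497--546.

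\bibitem{Pap} I.~Papastathopoulos. Conditional independence and conditioned limit laws. arXiv:1512.08635, 2015.

\bibitem{Pic} J.~Pickands. Statistical inference using extreme order statistics. \emph{Ann. Statist.} 3 (1975), 119--131.

\bibitem{RZ} S.~I. Resnick and D.~Zeber. Markov kernels and the conditional extreme value model. arXiv:1210.3060, 2012. Published as: Transition kernels and the conditional extreme value model, \emph{Extremes} 17 (2014), 263--287. Section numbers refer to the preprint.

\bibitem{WTDE} J.~L. Wadsworth, J.~A. Tawn, A.~C. Davison and D.~M. Elton. Modelling across extremal dependence classes. \emph{J. R. Stat. Soc. Ser. B} 79 (2017), 149--175.

\end{thebibliography}

\end{document}
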